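\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{$\pi_1$-Injective Maps of Surfaces and Dehn Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}

\newcommand{\bdry}{\partial}
\newcommand{\from}{\colon}
\newcommand{\step}[1]{\bigskip\noindent{\it #1}}

\begin{document}
\maketitle

\begin{abstract}
We show that if a $\pi_1$-injective map of a surface into a Dehn filling of $M$ meets the cores of the filling minimally, then its restriction to $M$ is $\pi_1$-injective and $\bdry$-$\pi_1$-injective. Previously only simple loops and simple arcs were controlled. For surfaces with boundary on the cores, we give a necessary and sufficient condition for the same conclusion.

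\medskip
\noindent{\it Key Words and Phrases:} Dehn filling, $\pi_1$-injective surface, singular surface, tower, Simple Loop Conjecture.

\medskip
\noindent{\it Mathematics Subject Classification:} 57K30, 57M05.
\end{abstract}

\section{Introduction and Statements}

An embedded two-sided surface in a 3-manifold that is not $\pi_1$-injective can be simplified, by the Loop Theorem. For singular surfaces the corresponding tool would be the Simple Loop Conjecture. It says that if a map of a closed orientable surface to an orientable 3-manifold has a kernel on $\pi_1$, then the kernel contains an essential simple loop. This is known for Seifert manifolds \cite{Hass}, graph manifolds \cite{RW} and Sol manifolds \cite{Zemke}, and is open for hyperbolic manifolds. So a singular surface obtained by minimizing some complexity is usually known to be essential only as far as simple loops and arcs can tell. We remove this limitation for surfaces that come from Dehn filling.

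We use the notation of Oertel \cite{Oertel}. Let $M$ be a compact, connected, orientable 3-manifold, and let $\bar M=M(r_1,\ldots,r_k)$ be obtained by attaching solid tori $R_1,\ldots,R_k$ to tori $T_1,\ldots,T_k$ in $\bdry M$. The core of $R_j$ is $K_j$, and $K=\bigcup K_j$. We do not assume that either manifold is irreducible or has incompressible boundary. Let $S$ be a compact, connected, orientable surface whose boundary components are divided into an {\it interior boundary} $\bdry_iS$ and an {\it exterior boundary} $\bdry_eS$. Either may be empty. We consider maps
$$f\from (S,\bdry_iS,\bdry_eS)\to(\bar M,K,\bdry\bar M).$$

Such a map is {\it good} if $f^{-1}(\bigcup R_j)$ consists of a collar of $\bdry_iS$ and finitely many discs, each sent homeomorphically to a meridian disc, and if $\hat S=f^{-1}(M)$ is the closure of the rest of $S$. We write $m_j(f)$ for the number of discs sent to $R_j$, and $m(f)=\sum m_j(f)$. The restriction of $f$ is a map $\hat f\from(\hat S,\bdry\hat S)\to(M,\bdry M)$. The boundary of $\hat S$ has three parts: $\bdry_e\hat S=\bdry_eS$, the curves $\bdry_i\hat S$ that bound the collar, and the curves $\bdry_m\hat S$ that bound the discs.

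In \cite{Oertel} a map is called {\it essential} if no essential simple loop becomes null-homotopic and no essential simple arc becomes homotopic into $\bdry\bar M$ or into $K$. There are separate conventions for discs and spheres. The main result of that paper is the following; see also \cite[Lemma 3.1]{Agol}.

\begin{thm}[{Oertel \cite[Theorem 1.5]{Oertel}}]\label{OertelThm}
Let $f$ be an essential good map. Suppose that the sum of $m(f)$ and the number of double points of $\hat f$ on $\bdry M$ is least among essential good maps homotopic to $f$ on $\bdry_iS$. Then $\hat f$ is essential in $M$.
\end{thm}

Even if $f$ is $\pi_1$-injective, this theorem does not say that $\hat f$ is. For closed surfaces, Culler and Shalen later showed that some $\pi_1$-injective surface of the right kind exists.

\begin{thm}[{Culler and Shalen \cite[Theorem 1.5]{CS}}]\label{CSThm}
Suppose that $\bdry M$ is one torus, and that $\pi_1(M(r))$ contains the group of a closed orientable surface of genus $q>0$. Then either $\pi_1(M)$ contains such a group, or there is a $\pi_1$-injective, $\bdry$-$\pi_1$-injective map to $M$ of a surface of genus $q$ whose boundary curves are embedded with slope $r$.
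\end{thm}

Their surface is embedded in a covering space of $M(r)$, so the Loop Theorem applies to it. That argument says nothing about a given singular map, and they point out that neither their theorem nor Oertel's result for closed surfaces contains the other. We will prove that the minimal maps themselves are $\pi_1$-injective. To state this we need three notions.

\begin{defn}
The map $f$ is {\it $\pi_1$-essential} in each of the following cases.
\begin{enumerate}
\item[1)] $S$ is a sphere and $f$ is not null-homotopic.
\item[2)] $S$ is a disc and $f|_{\bdry S}$ is not null-homotopic in $\bdry\bar M$ (for exterior boundary) or in $K$ (for interior boundary).
\item[3)] $S$ is any other surface, $f$ is $\pi_1$-injective, and the following holds. Suppose that a path in $S$ has both ends on $\bdry_eS$ and its image is homotopic into $\bdry\bar M$, or that it has both ends on $\bdry_iS$ and its image is homotopic into $K$. Then the path is homotopic into $\bdry S$.
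\end{enumerate}
Paths need not be simple, and homotopies of paths fix endpoints. We apply the definition to $\hat f\from\hat S\to M$ by regarding all of $\bdry\hat S$ as exterior. Apart from discs and spheres, it then says that $\hat f$ is $\pi_1$-injective and $\bdry$-$\pi_1$-injective.
\end{defn}

\begin{defns}
Let $f$ be a $\pi_1$-essential good map. A path in $\hat S$ with ends on $\bdry\hat S$ is {\it peripheral} if its image is homotopic in $M$ into $\bdry M$. The map $f$ is {\it clean} if no path from $\bdry_i\hat S$ to $\bdry_m\hat S$ is peripheral. In particular, $f$ is clean whenever $\bdry_iS=\emptyset$.

Next we say when a map $g\from(S,\bdry_iS,\bdry_eS)\to(\bar M,K,\bdry\bar M)$ is {\it similar} to $f$. If $S$ is a sphere, or a disc with exterior boundary, we ask only that $g$ be $\pi_1$-essential. If $S$ is a disc with interior boundary, we ask that $g(\bdry S)$ lie on the same $K_j$ as $f(\bdry S)$, with degree dividing that of $f$.

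For any other $S$, fix a graph $\Gamma\subset S$. If $S$ is closed, the complement of $\Gamma$ is to be an open disc. Otherwise $\Gamma$ is to be a spine that meets each boundary component in one point. We ask that $g|_\Gamma$ be homotopic to $f|_\Gamma$ through maps taking $\Gamma\cap\bdry_iS$ into $K$ and $\Gamma\cap\bdry_eS$ into $\bdry\bar M$.
\end{defns}

Any path with ends on $\bdry S$ can be deformed into $\Gamma$ with its ends sliding along $\bdry S$. It follows that a map similar to $f$ is again $\pi_1$-essential. For a closed surface other than a sphere, two maps are similar exactly when they induce the same homomorphism up to conjugacy.

\begin{thm}\label{MainThm}
Let $f\from(S,\bdry_iS,\bdry_eS)\to(\bar M,K,\bdry\bar M)$ be a clean, $\pi_1$-essential good map. Then at least one of the following holds.
\begin{enumerate}
\item[{\rm a)}] The map $\hat f$ is $\pi_1$-essential in $M$.
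\item[{\rm b)}] There is a clean good map $g$ similar to $f$ such that $m_j(g)\le m_j(f)$ for every $j$ and $m(g)<m(f)$. Moreover, the image of $\hat g_*$ is conjugate in $\pi_1(M)$ to a subgroup of the image of $\hat f_*$.
\end{enumerate}
\end{thm}

Thus any loop in the kernel of $\hat f_*$, simple or not, lets us remove an intersection with $K$. Call $f$ {\it irredundant} if no similar good map $g$ has $m_j(g)\le m_j(f)$ for all $j$ and $m(g)<m(f)$. This holds if $f$ minimizes $m$, or any positive combination of the $m_j$, among similar good maps. No count of double points is involved.

\begin{corollary}\label{MinimalCor}
Let $f$ be an irredundant, $\pi_1$-essential good map. If $\bdry_iS=\emptyset$, then $\hat f$ is $\pi_1$-essential. In general, $\hat f$ is $\pi_1$-essential if and only if $f$ is clean.
\end{corollary}

\begin{corollary}\label{ClosedCor}
Suppose that $\bar M$ is irreducible, that $S$ is closed of positive genus, and that $f\from S\to\bar M$ is a $\pi_1$-injective good map. If $m(f)$ is least in the homotopy class of $f$, then $\hat f$ is $\pi_1$-injective and $\bdry$-$\pi_1$-injective.
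\end{corollary}

The next corollary extends Theorem \ref{CSThm} to several filled tori and to surfaces with boundary of either kind.

\begin{corollary}\label{ExistenceCor}
Let $f$ be a $\pi_1$-essential good map. There is a good map $g$ similar to $f$ with $\hat g$ $\pi_1$-essential if and only if some good map similar to $f$ is clean.
\end{corollary}

For knots, Oertel showed that every knot exterior contains an essential singular planar surface with one boundary curve of integer slope and all the others meridians \cite[Corollary 1.7]{Oertel}. We can now say when such a surface can be taken $\pi_1$-essential. Let $\mu,\lambda$ be a commuting meridian and longitude in the knot group. A {\it factorization} of length $n$ is an equation
$$\lambda\mu^a=x_1x_2\cdots x_n,$$
where $a$ is an integer and each $x_l$ is conjugate to $\mu^{\pm1}$. The least length of a factorization is the knottedness of Pannwitz, studied in \cite{GW}.

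\begin{corollary}\label{KnotCor}
Let $K\subset S^3$ be a non-trivial knot with exterior $M$.
\begin{enumerate}
\item[{\rm i)}] The factors $x_1,\ldots,x_n$ of a shortest factorization freely generate a free group if and only if $\mu\notin\langle x_1,\ldots,x_n\rangle$.
\item[{\rm ii)}] There is a $\pi_1$-essential map to $M$ of a planar surface, with one boundary curve of integer slope and all the others meridians, if and only if some factorization, of any length, has $\mu\notin\langle x_1,\ldots,x_n\rangle$.
\end{enumerate}
\end{corollary}

Let us be explicit about the limits of these results. First, they assume more about $f$ than Theorem \ref{OertelThm} does. To replace ``$\pi_1$-essential'' by ``essential'' in the hypothesis would be to prove the Simple Loop Conjecture, as one sees by taking $K$ to be a small unknot that misses $f(S)$. For closed $S$ this replacement is of course allowed when $\bar M$ is one of the manifolds treated in \cite{Hass,RW,Zemke}.

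Second, cleanness is necessary for conclusion a), but we do not know whether an irredundant map with interior boundary must be clean. For Oertel's minimal maps, Theorem \ref{OertelThm} excludes simple peripheral arcs from $\bdry_i\hat S$ to $\bdry_m\hat S$. We have not excluded the non-simple ones. So the $\pi_1$-injective form of Oertel's theorem is proved here in full when $\bdry_iS=\emptyset$, and is otherwise reduced to paths of this one kind.

The proof uses the tower of Papakyriakopoulos \cite{Papa}, with arbitrary coverings as in \cite{Howie}. The idea of finding two copies of the surface on the boundary of the top of a tower comes from Freedman, Hass and Scott \cite{FHS}, who used it to show that least area homotopy equivalences are embeddings. Their contradiction comes from a strict decrease in area. Our count of intersections need not decrease, and the case of equality is the one that matters. We build the tower in $M$ rather than in $\bar M$, and we include a null-homotopy in it. In the case of equality, an Euler characteristic count then shows that the top of the tower has the fundamental group of $\hat S$.

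\section{Proof of Main Theorem}

We work in the PL category, and homology has integer coefficients. We use two classical theorems.

{\it Nielsen's theorem} \cite[Theorem 13.1]{Hempel}. Let $F$ and $S$ be compact, connected, orientable surfaces with $\pi_1(F)\ne1$. A $\pi_1$-injective map $(F,\bdry F)\to(S,\bdry S)$ of non-zero degree is homotopic, as a map of pairs, to a covering map.

{\it Stallings' theorem} \cite[Theorem 3.4]{Stallings}. A homomorphism of groups that is an isomorphism on $H_1$ and onto on $H_2$ induces isomorphisms of the quotients by all finite terms of the lower central series. In particular, it is injective if its domain is free, since free groups are residually nilpotent.

We also need the following standard form of the tower.

\begin{lemma}\label{TowerLemma}
Let $X$ be a compact connected 2-dimensional polyhedron, let $\theta\from X\to M$ be a PL map, and let $Y=\theta^{-1}(\bdry M)$. Then $\theta$ factors as $X\xrightarrow{\psi}N\xrightarrow{p}M$, where $N$ is a compact, connected, orientable 3-manifold and
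\begin{enumerate}
\item[{\rm 1)}] $p$ is locally an embedding;
\item[{\rm 2)}] $N$ is a regular neighborhood of $\psi(X)$, as small as we please, and $A=p^{-1}(\bdry M)$ is a regular neighborhood of $\psi(Y)$ in $\bdry N$;
\item[{\rm 3)}] $\psi_*\from\pi_1(X)\to\pi_1(N)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate so that $\theta$ is simplicial. Let $\psi_0=\theta$, and let $N_0$ be a regular neighborhood of $\theta(X)$ that meets $\bdry M$ in a regular neighborhood of $\theta(Y)$. Suppose that $\psi_l\from X\to N_l$ is not onto on $\pi_1$. Lift it to a map $\psi_{l+1}$ into the covering of $N_l$ that corresponds to its image, and let $N_{l+1}$ be a regular neighborhood of $\psi_{l+1}(X)$ of the same kind.

With the lifted triangulations, the projection $\psi_{l+1}(X)\to\psi_l(X)$ is simplicial, non-degenerate and onto. It is not a homeomorphism, for then the covering would be onto on $\pi_1$. So the number of simplices of $\psi_l(X)$ increases with $l$. This number is at most the number of simplices of $X$, so the process stops.
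\end{proof}

\begin{proof} {\it (Theorem \ref{MainThm}.)}
If $\hat S$ is closed or a disc, then a) follows at once from the definitions. So we suppose that $\bdry\hat S\ne\emptyset$ and $\chi(\hat S)\le0$. Then $\pi_1(\hat S)$ is free of rank $\nu=1-\chi(\hat S)$. We assume that b) fails, and we prove a). Put $n=m(f)$.

We will twice use the following fact, which also underlies \cite[Proposition 4.1]{CS}.

\medskip
\noindent $(\dagger)$ {\it Let $\beta$ be a path in $\hat S$ from a boundary component $c$ to a boundary component $c'$, and suppose that the loops $c$ and $\beta c'\beta^{-1}$ commute in $\pi_1(\hat S)$. Then $\beta$ is homotopic into $\bdry\hat S$, unless $\hat S$ is an annulus and $c\ne c'$.}
\medskip

\noindent This is clear for an annulus. Otherwise give $\hat S$ a hyperbolic metric with geodesic boundary. Commuting elements have the same axis, so a lift of $\beta$ has both ends on one boundary line of the universal cover.

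A homotopy of $\hat f$ as a map of pairs extends to a homotopy of $f$, and it affects neither our hypotheses nor the conclusions. So we may arrange that the curves of $\bdry_m\hat S$ are sent to pairwise disjoint meridians. Each curve of $\bdry_i\hat S$ has non-zero degree in its solid torus, and we may arrange that it is sent by a covering map onto a simple closed curve.

From now on we discard the collar of $\bdry_iS$, and regard $S$ as the union of $\hat S$ and the $n$ discs. Nothing is lost, since a collar can be restored by the radial deformation of $R_j$ onto $K_j$.

\step{Step 1. The tower.}
Let $\gamma$ be any loop in $\hat S$ whose image is null-homotopic in $M$. If $\bdry_eS\ne\emptyset$, let $\alpha$ be any peripheral path with ends on $\bdry_e\hat S$. Since $f$ is $\pi_1$-essential, both ends of $\alpha$ lie on one component $c_0$, and we may take $\alpha$ to be a loop based on $c_0$. In Steps 1 to 5 we show that $\gamma$ is null-homotopic in $\hat S$ and that $\alpha$ is homotopic into $c_0$.

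Form $X$ from $\hat S$ by attaching a disc along $\gamma$ and a half-disc along $\alpha$. Let $\alpha'$ be the free side of the half-disc, and let $Y=\bdry\hat S\cup\alpha'$. (If $\bdry_eS=\emptyset$ there is no half-disc.) The given homotopies extend $\hat f$ to a map $\theta\from(X,Y)\to(M,\bdry M)$. After a homotopy, $\theta$ is PL and $\theta^{-1}(\bdry M)=Y$.

Take $\psi$, $N$, $p$ and $A$ from Lemma \ref{TowerLemma}. Since $\pi_1(\hat S)\to\pi_1(X)$ is onto, so is $\psi_*\from\pi_1(\hat S)\to\pi_1(N)$. Hence:

\medskip
\noindent $(*)$ {\it If $y,y'\in\hat S$, then every path in $N$ from $\psi(y)$ to $\psi(y')$ is homotopic to $\psi\circ\beta$ for some path $\beta$ in $\hat S$ from $y$ to $y'$.}
\medskip

We claim that distinct components of $Y$ have disjoint images in $N$. For two components of $\bdry_m\hat S$ this is true already in $M$. In any other case, a common point would give, by $(*)$, a peripheral path joining two distinct components of $\bdry\hat S$. These components would be sent to the same component of $\bdry M$. They cannot both lie in $\bdry_e\hat S$, or both in $\bdry_i\hat S$, because $f$ is $\pi_1$-essential. They cannot lie one in $\bdry_i\hat S$ and one in $\bdry_m\hat S$, because $f$ is clean. This proves the claim.

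So $A$ has exactly one component $A_c$ for each component $c$ of $\bdry\hat S$. If $c\subset\bdry_i\hat S$, then $\psi$ sends $c$ onto a circle by a covering map, and $A_c$ is an annulus. If $c\subset\bdry_m\hat S$, then $A_c$ is an annulus which $p$ embeds as a neighborhood of a meridian, provided that $N$ is small.

\step{Step 2. Filling the top of the tower.}
Let $\bar N$ be obtained from $N$ by attaching a 2-handle along $A_c$ for each component $c$ of $\bdry_m\hat S$. Call the co-cores $\tau_1,\ldots,\tau_n$. Extend $p$ to a map $\bar N\to\bar M$ by sending each handle to a slab of $R_j$ bounded by two meridian discs. Extend $\psi|_{\hat S}$ over the $n$ discs to a map $\bar\psi\from S\to\bar N$ with $p\circ\bar\psi=f$. Then $\bar\psi$ meets each $\tau_l$ transversely in exactly one point.

The map $\bar\psi_*\from\pi_1(S)\to\pi_1(\bar N)$ is onto because $\psi_*$ is, and it is injective because $f_*$ is. So it is an isomorphism.

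Let $B\subset\bdry\bar N$ be the union of the $A_c$ over the components $c$ of $\bdry S$, and let $Q$ be the closure of $\bdry\bar N-B$. For each component $F$ of $Q$, the map $p|_F$, with collars restored, is a good map $g_F$ of $F$. It has one meridian disc for each end of a co-core that lies on $F$.

The map $\hat g_F$ factors through $N$, and $p_*\pi_1(N)=\hat f_*\pi_1(\hat S)$. So the image of $(\hat g_F)_*$ is conjugate into that of $\hat f_*$. Also $g_F$ has no peripheral path from an interior boundary curve to a meridional one. Indeed, such a path could be extended within $A$ so as to end on $\psi(\bdry\hat S)$, and then $(*)$ would show that $f$ is not clean.

\step{Step 3. No co-core has both ends on one component of $Q$.}
Suppose for the moment that $S$ is not a sphere or a disc. We construct a map $\rho\from(\bar N,B)\to(S,\bdry S)$.

Choose a base point on each component $c$ of $\bdry S$, or a single base point if $S$ is closed. A loop in $A_c$ is homotopic in $\bar N$ to $\bar\psi\circ\beta$ for a loop $\beta$ in $S$. Then $f\circ\beta$ is homotopic into $\bdry\bar M$ or into some $R_j$. As $f$ is $\pi_1$-essential, $\beta$ is homotopic into $c$. So the inverse of $\bar\psi_*$ carries $\pi_1(A_c)$ onto $\pi_1(c)$.

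Now $\bar\psi$ induces an isomorphism of the fundamental groupoids on the chosen base points, and both $S$ and the circles $c$ are aspherical. So the inverse isomorphism is induced by a map $\rho$ with $\rho(A_c)\subset c$ for each $c$. The composite $\rho\circ\bar\psi$ is homotopic to the identity as a map of pairs.

We return to arbitrary $S$. Orient each component $F$ of $Q$ as part of $\bdry\bar N$, and let $\sigma=\bar\psi_*[S]\in H_2(\bar N,B)$. We claim that there are integers $u(F)$ with
\begin{equation}\label{SumEq}
\sigma=\sum_F u(F)\,[F].
\end{equation}
Let $\varphi\in H^1(\bar N,Q)$ be the Lefschetz dual of $\sigma$, and let $\bar\varphi$ be its image in $H^1(\bar N)$. Then $\bar\varphi$ is dual to the image of $\sigma$ in $H_2(\bar N,\bdry\bar N)$. By the exact sequence of the triple $(\bar N,\bdry\bar N,B)$, it is enough to show that $\bar\varphi=0$.

If $S$ is a sphere or a disc, then $H^1(\bar N)=0$. Otherwise $\bar\varphi=\rho^*\xi$ for some $\xi\in H^1(S)$. For every $\eta\in H^1(S,\bdry S)$ we have
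$$\langle\xi\cup\eta,[S]\rangle=\langle\bar\varphi\cup\rho^*\eta,\sigma\rangle=\pm\langle\varphi\cup\varphi\cup\rho^*\eta,[\bar N]\rangle=0,$$
because $2\,\varphi\cup\varphi=0$. By duality in $S$ we get $\xi=0$. This proves \eqref{SumEq}.

Suppose that $\tau_l$ has its ends on $F'$ and $F''$. Taking the intersection number of \eqref{SumEq} with $\tau_l$ gives $u(F')-u(F'')=\pm1$. So $F'\ne F''$. It follows that for every component $F$ of $Q$,
\begin{equation}\label{CountEq}
m_j(g_F)\le m_j(f)\quad\text{for all }j,
\end{equation}
and that $m(g_F)<m(f)$ unless $F$ meets every co-core.

\step{Step 4. Two copies of $S$ in $\bdry\bar N$.}
We will find two components $F_+$ and $F_-$ of $Q$ with the following properties.
\begin{enumerate}
\item[(A)] Each of $F_\pm$ can be identified with $S$ so that $g_{F_\pm}$ is similar to $f$.
\item[(B)] The closure of $\bdry\bar N-(F_+\cup F_-)$ consists of spheres and annuli, and each $A_c\subset B$ lies in one of the annuli.
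\end{enumerate}
Recall that the genera of the components of $\bdry\bar N$ add up to at most the first Betti number $b_1(\bar N)=b_1(S)$. Note also that $\sum_F[F]=0$ in $H_2(\bar N,B)$. There are three cases.

\medskip
\noindent{\it Case 1. $S$ is a sphere.} Here $\bar N$ is simply connected, its boundary consists of spheres, and $\pi_2(\bar N)=H_2(\bar N)$. Since $f$ is not null-homotopic, \eqref{SumEq} shows that some boundary sphere has non-trivial image in $\pi_2(\bar M)$. Since $\sum[F]=0$, at least two do. Take two of them as $F_\pm$.

\medskip
\noindent{\it Case 2. $S$ is a disc, with boundary $c$.} Again $\bdry\bar N$ consists of spheres. So $A_c$ is planar, and the components of $Q$ adjacent to it are discs.

If $c$ is interior boundary, then $A_c$ is an annulus, and we let $F_\pm$ be the two adjacent discs. As $c$ covers the core of $A_c$, the degree of $\bdry F_\pm$ in the solid torus divides the degree of $c$.

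If $c$ is exterior boundary, then $\pi_1(A_c)\to\pi_1(\bdry\bar M)$ is non-trivial. The group $\pi_1(A_c)$ is normally generated by the boundary curves of $A_c$ with any one omitted. So at least two of these curves are not null-homotopic in $\bdry\bar M$. Let $F_\pm$ be the discs of $Q$ bounded by two of them.

In both cases (A) and (B) hold.

\medskip
\noindent{\it Case 3. $S$ is any other surface.} Let $S$ have genus $q$ and $b$ boundary components. Let $d(F)$ be the degree of $\rho\from(F,\bdry F)\to(S,\bdry S)$. Applying $\rho_*$ to $\sum[F]=0$ and to \eqref{SumEq} gives
\begin{equation}\label{DegreeEq}
\sum_F d(F)=0,\qquad \sum_F u(F)\,d(F)=1.
\end{equation}
Let $F_1,\ldots,F_t$ be the components with non-zero degree. By \eqref{DegreeEq}, $t\ge2$. Each $F_l$ has a boundary curve on every $A_c\subset B$. Each also has genus at least $q$, as one sees by capping off the boundary curves of $F_l$ and $S$ to get a map of closed surfaces of non-zero degree.

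If $b=0$, then $q\ge1$ and $b_1(S)=2q$. So $t=2$, both $F_1$ and $F_2$ have genus $q$, and the other components of $\bdry\bar N$ are spheres.

If $b>0$, let $e\ge tb$ be the total number of boundary curves of $F_1,\ldots,F_t$. The connected surface $B\cup F_1\cup\cdots\cup F_t$ is made by gluing $t+b$ connected surfaces along $e$ circles. So its genus is at least
$$tq+(e-t-b+1)=tq+(t-1)(b-1)+(e-tb).$$
This is at most $b_1(S)=2q+b-1$, whence
$$(t-2)(q+b-1)+(e-tb)\le0.$$
Since $S$ is not a disc, $q+b-1>0$. Therefore $t=2$ and $e=2b$, and all the estimates are equalities. So $F_1$ and $F_2$ have genus $q$, and each has exactly one boundary curve on each $A_c\subset B$. The component $\Sigma$ of $\bdry\bar N$ that contains them has genus $2q+b-1$, and the other components are spheres.

The closure of $\Sigma-(F_1\cup F_2)$ has Euler characteristic $\chi(\Sigma)-2\chi(S)=0$. Each of its components contains some $A_c$, and so has at least two boundary curves. Hence each component is an annulus.

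For either $b=0$ or $b>0$, take $F_+=F_1$ and $F_-=F_2$. We have shown (B), and also that $F_\pm$ is homeomorphic to $S$. By \eqref{DegreeEq}, $d(F_\pm)$ is $1$ or $-1$. So $\rho|_{F_\pm}$ is onto on $\pi_1$, and it is an isomorphism because surface groups are Hopfian. By Nielsen's theorem, there is a homeomorphism $h\from S\to F_\pm$ such that $\rho\circ h$ is homotopic to the identity as a map of pairs.

Thus $\rho\circ h$ and $\rho\circ\bar\psi$ are homotopic as maps of pairs. The map $\rho$ is an isomorphism on $\pi_1$ and carries $\pi_1(A_c)$ onto $\pi_1(c)$. It follows that $h|_\Gamma$ and $\bar\psi|_\Gamma$ are homotopic as maps $(\Gamma,\Gamma\cap\bdry S)\to(\bar N,B)$. Composing with $p$ gives (A).

\step{Step 5. The Euler characteristic count.}
If $F_+$ or $F_-$ missed some co-core, then (A), \eqref{CountEq} and Step 2 would give conclusion b). So every co-core has one end on $F_+$ and the other on $F_-$. In particular, the spheres and annuli in (B) miss the 2-handles and lie in $\bdry N$.

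Let $s$ be the number of these spheres, and let $N^+$ be obtained from $N$ by capping them with balls. By (A) and (B),
$$\chi(\bar N)=\tfrac12\chi(\bdry\bar N)=\chi(S)+s.$$
Removing a 2-handle lowers the Euler characteristic by one, and so does attaching a ball. Therefore
$$\chi(N^+)=\chi(S)+s-n-s=\chi(\hat S)=1-\nu.$$

The manifold $N^+$ has non-empty boundary, so it has the homotopy type of a 2-complex. Thus $b_1(N^+)-b_2(N^+)=\nu$, and $H_2(N^+)$ is free. On the other hand, $\pi_1(N^+)=\pi_1(N)$ is a quotient of $\pi_1(\hat S)$, so $b_1(N^+)\le\nu$. It follows that $b_1(N^+)=\nu$ and $H_2(N^+)=0$.

Hence the surjection $\psi_*\from\pi_1(\hat S)\to\pi_1(N)$ is an isomorphism on $H_1$, and its target has trivial $H_2$. By Stallings' theorem, $\psi_*$ is an isomorphism. (The group-theoretic conclusion goes back to Magnus \cite{Magnus}.)

The loop $\psi\circ\gamma$ is null-homotopic in $N$, because $X$ contains a disc attached along $\gamma$. So $\gamma$ is null-homotopic in $\hat S$. Similarly, $\psi\circ\alpha$ is homotopic in $N$ to $\psi\circ\alpha'$, which lies in $A_{c_0}$. By (B), $A_{c_0}$ lies in an annulus in $\bdry N$. So $\alpha$ and $c_0$ commute in $\pi_1(\hat S)$, and by $(\dagger)$ the path $\alpha$ is homotopic into $c_0$.

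Since $\gamma$ and $\alpha$ were arbitrary, $\hat f$ is $\pi_1$-injective, and every peripheral path with ends on $\bdry_e\hat S$ is homotopic into $\bdry\hat S$.

\step{Step 6. Paths with ends on the tori $T_j$.}
Let $\beta$ be a peripheral path from $c$ to $c'$, where $c$ and $c'$ are sent to some $T_j$. The images of $c$ and $\beta c'\beta^{-1}$ commute in $\pi_1(M)$. Since $\hat f$ is $\pi_1$-injective, these loops commute in $\pi_1(\hat S)$. By $(\dagger)$ we are done, unless $\hat S$ is an annulus and $c\ne c'$.

Suppose that this is so. The curves $c$ and $c'$ cannot both lie in $\bdry_i\hat S$, since $f$ is $\pi_1$-essential. They cannot lie one in $\bdry_i\hat S$ and one in $\bdry_m\hat S$, since $f$ is clean. So both lie in $\bdry_m\hat S$, and $S$ is a sphere with $n=2$.

We may take $\beta$ to be a simple arc. Homotope $\hat f$ so that a band around $\beta$ is sent into $T_j$. The band and the two discs form a disc $E\subset S$ with $f(E)\subset R_j$, and the complementary disc is sent into $M$. The loop $f|_{\bdry E}$ in $T_j$ is either null-homotopic in $T_j$ or homotopic to twice a meridian. The second is impossible, because this loop is null-homotopic in $M$ and $\hat f$ is $\pi_1$-injective.

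Since $\pi_2(R_j)=0$, we can therefore homotope $f|_E$ into $T_j$ rel boundary. So $f$ is homotopic to a good map $g$ with $m(g)=0$. This gives b), contrary to our assumption. Hence $\hat f$ is $\pi_1$-essential.
\end{proof}

\section{Proofs of Other Results}

\begin{proof} {\it (Corollary \ref{MinimalCor}.)}
For an irredundant map, conclusion b) of Theorem \ref{MainThm} is impossible. So $\hat f$ is $\pi_1$-essential if $f$ is clean, and $f$ is clean if $\bdry_iS=\emptyset$. Conversely, if $\hat f$ is $\pi_1$-essential, then no peripheral path joins distinct boundary components, so $f$ is clean.
\end{proof}

\begin{proof} {\it (Corollary \ref{ClosedCor}.)}
By the Sphere Theorem, $\pi_2(\bar M)=0$. So a homotopy on $\Gamma$ extends over $S$, and every map similar to $f$ is homotopic to $f$. Thus $f$ is irredundant, and Corollary \ref{MinimalCor} applies.
\end{proof}

\begin{proof} {\it (Corollary \ref{ExistenceCor}.)}
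If $\hat g$ is $\pi_1$-essential, then $g$ is clean. Conversely, among the clean good maps similar to $f$, choose $g$ with $m(g)$ least. Similarity is transitive, so conclusion b) of Theorem \ref{MainThm} fails for $g$. Hence $\hat g$ is $\pi_1$-essential.
\end{proof}

\begin{proof} {\it (Corollary \ref{KnotCor}.)}
A factorization of length $n$ determines a map to $M$ of a disc with $n$ holes. The outer boundary goes to a curve representing $\lambda\mu^a$, the other boundary curves go to meridians, and a standard basis of the fundamental group goes to $x_1,\ldots,x_n$. Adding a collar and $n$ meridian discs gives a good map $f$ of a disc with interior boundary of degree one, and $m(f)=n$. The image of $\hat f_*$ is $H=\langle x_1,\ldots,x_n\rangle$. Conversely, every good map $g$ of a disc of degree $\pm1$ gives a factorization of length $m(g)$.

If $\mu\notin H$, then $f$ is clean. For suppose that $\beta$ is a peripheral path from the base point on the outer boundary to a meridional curve $c'$. Then $\hat f_*$ sends $\beta c'\beta^{-1}$ to $\mu^{\pm1}$, so $\mu\in H$.

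If $H$ is free on $x_1,\ldots,x_n$, then $\mu\notin H$. Indeed, $x_1\cdots x_n$ is then primitive in $H$, so it generates its own centralizer in $H$. But $\mu$ commutes with $\lambda\mu^a$ and is not a power of it, since $K$ is non-trivial.

A shortest factorization gives an irredundant map, so i) follows from these two remarks and Corollary \ref{MinimalCor}. Part ii) follows from the same remarks and Corollary \ref{ExistenceCor}, since a curve on $\bdry M$ of degree $\pm1$ in the solid torus is homotopic to an embedded curve of integer slope.
\end{proof}

\end{document}
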